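# Telatar's outage conjecture holds at small outage probability, for all antenna numbers and all SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quasi-static i.i.d. Rayleigh MIMO channel, we prove that equal power on all antennas is the unique minimizer of the outage probability whenever an outage probability of at most 1/10 is attainable. This holds for all numbers of antennas, all powers and all rates. For all but finitely many array sizes, 1/10 can be replaced by any given constant below 1/2, and by no constant above 1/2. The main new tool is a correlation inequality for the majorization order on Wishart spectra.

## 1. The problem and the result

Let $H$ be an $r\times t$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, where $t\ge2$. A covariance matrix $Q\succeq0$ is *admissible* if $\operatorname{tr}Q\le P$. Its outage probability at rate $R>0$ is
$$O(Q,R)=\Pr\{\log\det(I+HQH^*)<R\}.$$
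Write $Q_0=(P/t)I$ and
$$n=\min(r,t),\quad m=\max(r,t),\quad \nu=m-n,\quad K=rt,\quad \delta=\sqrt{2K/\pi}.$$
Let $\Gamma_k$ denote a gamma variable of shape $k$ and scale 1.

Telatar [15] conjectured that the minimizer spreads the power equally over a subset of the antennas, with more antennas active at lower outage probability. Outage analyses commonly just assume $Q=Q_0$. Dar, Feder and Shtaif [8, §IV] do so, noting that the optimal $Q$ is unknown "even for the Rayleigh channel".

**Earlier results.**

- For one receive antenna the conjecture is true. See Jorswieck and Boche [11] and Abbe, Huang and Telatar [1].
- For several receive antennas, the optimality results I know of are asymptotic. They concern extreme SNR [3, 16], or a large-array approximation for multi-keyhole channels [12], where the threshold 1/2 appears.
- The unrestricted conjecture is false. Li, Yan and Gu [13] gave $2\times2$ counterexamples with outage probability about 0.9. They suggested that it holds at small outage probability, and left this open.

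We settle the small-outage problem. Call $\varepsilon$ **safe** for $(r,t)$ if the following holds for all $P,R>0$: whenever some admissible $Q$ has $O(Q,R)\le\varepsilon$, the matrix $Q_0$ is the unique minimizer.

**Theorem 1.**

(a) $\varepsilon=1/10$ is safe for every $(r,t)$.

(b) A level $\varepsilon<1/2$ is safe if
$$\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^2\le\max\Big\{\frac{\pi}{2K},\ \frac\nu m-\frac{1.3}{\sqrt K}\Big\}.$$

(c) Every $\varepsilon<1/2$ is safe for all but finitely many $(r,t)$. No $\varepsilon>\Pr\{\Gamma_K\le K+1\}$ is safe. Hence the supremum of the safe levels tends to $1/2$ as $rt\to\infty$.

Thus, for every $\varepsilon\le1/10$, the $\varepsilon$-outage capacity is exactly the $\varepsilon$-quantile of $\log\det(I+\frac PtHH^*)$. Part (b) gives, for example, $\varepsilon=0.38$ for a $2\times2$ array and $\varepsilon=0.48$ for a $4\times64$ array. I do not determine whether $1/2$ is safe for every $(r,t)$, and I do not treat the Jacobi model of [8].

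**Plan.** Sections 2 and 3 show that any $Q$ is no better than an isotropic input whose power is random with the same mean. Sections 4–6 give conditions under which randomizing the power hurts. Section 7 handles the remaining regime, nearly square arrays at high SNR. Section 8 combines these results.

**Standard tools.**

- Marginals of log-concave functions are log-concave [14].
- The convolution of a log-concave density and a unimodal density is unimodal [10].
- For a density $e^{-U}$ on a convex domain with $\nabla^2U\succ0$, one has $\operatorname{Var}g\le\mathbb E\langle(\nabla^2U)^{-1}\nabla g,\nabla g\rangle$ (Brascamp–Lieb [5]).
- The $n$ nonzero eigenvalues $\zeta_a$ of $H^*H$ have density proportional to $\Delta(\zeta)^2\prod_a\zeta_a^\nu e^{-\zeta_a}$, where $\Delta(\zeta)=\prod_{a<b}(\zeta_a-\zeta_b)$.

## 2. A correlation inequality for majorization

**Theorem 2.** Let $x$ have density proportional to $\Delta(x)^2\prod_a x_a^\nu$ on $\{x_1\ge\dots\ge x_n\ge0,\ \sum x_a=1\}$. Any two continuous Schur-convex functions of $x$ have nonnegative covariance.

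The proof uses the growth chain of the $z$-measures [4] and an argument in the spirit of Harris [9]. The one-box comparison in Step 2 is the inequality of Bufetov and Gorin [7, Proposition 2.1].

*Proof.* **Step 1: a growth chain.** Let $S_M$ be the set of integer vectors $\ell_1>\dots>\ell_n\ge0$ with sum $M+\binom n2$. Order it by majorization, that is, by comparing all partial sums. Put
$$\pi_M(\ell)\propto\Delta(\ell)^2\prod_a\frac{(\ell_a+\nu)!}{\ell_a!},\qquad
p_a(\ell)=\frac{\ell_a+\nu+1}{M+K}\prod_{b\ne a}\Big(1+\frac1{\ell_a-\ell_b}\Big).$$
We use the identity
$$\sum_a(\ell_a+c)\,\Delta(\ell+he_a)=\Big(\sum_a\ell_a+nc+h\tbinom n2\Big)\Delta(\ell).\tag{1}$$
To prove it, note that the left side is antisymmetric in $\ell$. For $j\ge2$, its coefficient of $h^j$ has degree below $\binom n2$, so it vanishes. The coefficient of $h$ follows from the homogeneity and translation invariance of $\Delta$.

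Taking $(c,h)=(\nu+1,1)$ gives $\sum_ap_a=1$. Also $p_a\ge0$, and $p_a(\ell)=0$ if $\ell+e_a\notin S_{M+1}$.

The step $\ell\mapsto\ell+e_a$, taken with probability $p_a(\ell)$, carries $\pi_M$ to $\pi_{M+1}$. Indeed, the mass arriving at $\ell'$ is proportional to
$$\Delta(\ell')\prod_b\frac{(\ell'_b+\nu)!}{\ell'_b!}\ \sum_a\ell'_a\,\Delta(\ell'-e_a),$$
and the last sum equals $(M+1)\Delta(\ell')$ by (1).

**Step 2: the step is monotone.** The order on $S_M$ is generated by the pairs $\ell,\ \ell'=\ell+e_i-e_j$ in $S_M$ with $i<j$ [6]. Fix such a pair.

For $a<i$ or $a>j$, passing from $\ell$ to $\ell'$ spreads the two distances $|\ell_a-\ell_i|$ and $|\ell_a-\ell_j|$ apart and preserves their sum. The function $\log(1+1/d)$ is convex and $\log(1-1/d)$ is concave. Hence
$$p_a(\ell')\ge p_a(\ell)\quad(a<i),\qquad p_a(\ell')\le p_a(\ell)\quad(a>j).$$
Draw indices $A\sim p(\ell)$ and $A'\sim p(\ell')$ by the quantile coupling. For $k<i$ and for $k\ge j$, the event $A\le k$ implies $A'\le k$. For $i\le k<j$, the $k$th partial sum of $\ell'$ already exceeds that of $\ell$ by one. So $\ell'+e_{A'}$ majorizes $\ell+e_A$. The transition operator $\mathcal U$ therefore maps increasing functions to increasing functions.

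**Step 3: induction.** For increasing $f,g$ on $S_{M+1}$,
$$\operatorname{Cov}_{\pi_{M+1}}(f,g)=\mathbb E_{\pi_M}\operatorname{Cov}(f,g\mid\ell)+\operatorname{Cov}_{\pi_M}(\mathcal Uf,\mathcal Ug).$$
The successors of $\ell$ are totally ordered, so the first term is nonnegative by Chebyshev's inequality. The second is nonnegative by induction, starting from the one-point set $S_0$.

Finally, $\ell/\sum_a\ell_a$ converges in law to $x$ as $M\to\infty$, by convergence of Riemann sums. ∎

## 3. Anisotropy is no better than random power

**Theorem 3.** Let $Q\succeq0$ have eigenvalues $q_1,\dots,q_t$. Put $\xi=\sum_iq_id_i$, where $d\sim\mathrm{Dirichlet}(r,\dots,r)$. Then for every $R$,
$$O(Q,R)\ge\mathbb E_\xi\,O(\xi I,R).$$

*Proof.* Suppose first that $Q\succ0$. Write the nonzero spectrum of $H^*H$ as $\tau x$. Here $\tau\sim\Gamma_K$ is the trace, and $x$ is independent of $\tau$ and distributed as in Theorem 2.

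The law of $HQ^{1/2}$ has density $(\det Q)^{-r}\exp\operatorname{tr}((I-Q^{-1})H^*H)$ relative to the law of $H$. The likelihood ratio of the pair $(\tau,x)$ is therefore
$$L(\tau,x)=(\det Q)^{-r}\,\mathbb E_U\exp\big(\tau\operatorname{tr}[(I-Q^{-1})U\operatorname{diag}(x,0)U^*]\big),$$
with $U$ a Haar unitary matrix. This function is symmetric and convex in $x$, hence Schur-convex.

Let $\chi$ be bounded, continuous and increasing. Then $u(\tau,x)=\chi(\sum_a\log(1+\tau x_a))$ is Schur-concave in $x$. Theorem 2 gives
$$\mathbb E[Lu]\le\mathbb E\big[\,\mathbb E[L\mid\tau]\ \mathbb E[u\mid\tau]\,\big].$$
Weighting by $\mathbb E[L\mid\tau]$ changes the law of $\tau$ to that of $\operatorname{tr}HQH^*$. By beta–gamma independence, this is the law of $\xi\tau$ with $\xi$ independent of $\tau$. Hence
$$\mathbb E\chi(\log\det(I+HQH^*))\le\mathbb E\chi(\log\det(I+\xi HH^*)).$$
This extends to singular $Q$ by continuity, and it is the asserted stochastic ordering. ∎

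## 4. Random power hurts a gamma variable

**Lemma 4.** In Theorem 3, suppose $\sum_iq_i=t$. Let $0<k\le K$, and let $\Gamma_k$ be independent of $\xi$. Then
$$\Pr\{\xi\Gamma_k\ge k\}\le\Pr\{\Gamma_k\ge k\}.$$

The case $k=K$ is a statement about one receive antenna. Our use of size-biasing and unimodality follows [1].

*Proof.* Write $\xi=T/\Gamma$, where $T=\sum_{i=1}^Ka_iE_i$ and $\Gamma=\sum_{i=1}^KE_i$. Here the $E_i$ are independent standard exponentials, and $a$ lists each $q_i$ exactly $r$ times. The vector $(E_i/\Gamma)_i$ is independent of $\Gamma$.

By continuity, it suffices to show that for $0<x<k<K$ the function $\Phi(a)=\Pr\{\xi\Gamma_k\ge x\}$ has no nonconstant maximizer on $\{a\ge0,\ \sum a_i=K\}$. Suppose $a$ is one.

Let $\Theta=x/B$, with $B\sim\mathrm{Beta}(k,K-k)$ independent of the $E_i$. Then $\Phi(a)=\Pr\{T\ge\Theta\}$, and $\Theta$ has the unimodal density
$$\rho(v)\propto v^{-K}(v-x)^{K-k-1}\mathbf 1_{v>x}.$$
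Define
$$h(y)=\mathbb E\rho(T+y),\qquad \tilde h(y)=\mathbb E[(T+y-x)\rho(T+y)].$$
The density $f_T$ of $T$ is bounded and log-concave. So $h$, which is the density of $\Theta-T$, is continuous and unimodal. It is also positive. The kernel $f_T(v-y)$ has monotone likelihood ratio, so $\tilde h(y)/h(y)=\mathbb E[\Theta-x\mid\Theta-T=y]$ is nondecreasing.

Let $E$ be a further standard exponential, and put $M(c)=\mathbb Eh(cE)$ and $\tilde M(c)=\mathbb E\tilde h(cE)$. Size-biasing $E_i$ adds an independent exponential to it. Therefore
$$\partial_i\Phi=\mathbb E[E_i\rho(T)]=M(a_i).$$
At the maximizer there is $\mu>0$ such that $M(a_i)=\mu$ if $a_i>0$, and $M(a_i)\le\mu$ if $a_i=0$.

We claim that $h(0)\le\mu$. This is clear if some $a_i=0$, because $M(0)=h(0)$. Otherwise $M(c_1)=M(c_2)=\mu$ for some $0<c_1<c_2$. If $h(0)>\mu$, unimodality gives $y_0>0$ with $h\ge\mu$ on $[0,y_0]$ and $h\le\mu$ afterwards. Then
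$$0=\int_0^\infty(h(y)-\mu)\big(e^{(y_0-y)/c_1}-e^{(y_0-y)/c_2}\big)\,dy>0,$$
which is absurd. This proves the claim.

It follows that $M(a_i)\ge h(0)$ for every $i$, and so
$$\tilde M(a_i)\ge M(a_i)\,\tilde h(0)/h(0)\ge\tilde h(0).$$

We also have the two identities
$$K\mu=\sum_ia_iM(a_i)=\mathbb E[T\rho(T)]=\tilde h(0)+xh(0),$$
$$\sum_i\tilde M(a_i)=\mathbb E[\Gamma(T-x)\rho(T)]=(K-k)\,\mathbb E[T\rho(T)].$$
For the last equality, condition on $\xi$ and weight the law of $\Gamma$ by $\Gamma\rho(\xi\Gamma)$. Under the weighted law, $\Gamma-x/\xi$ is gamma distributed with shape $K-k$.

Combining these facts gives
$$(K-k)\mu\ge\tilde h(0)=K\mu-xh(0)\ge(K-x)\mu.$$
This contradicts $x<k$. ∎

## 5. The isotropic outage curve

Fix $R$. For $\gamma\in\mathbb R$ put $\beta=e^\gamma$ and
$$F(\gamma)=O(\beta^{-1}I,R),\qquad G=1-F,\qquad \varphi=\partial_\gamma F,\qquad f=\partial_RF.$$
Then $\varphi$ is a probability density in $\gamma$. Let $\lambda=(\log\varphi)'$ and $\kappa=-(\log\varphi)''$.

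In this section, put $x_a=\zeta_a/\beta$, $u_a=\log(1+x_a)$, $y_a=1/(1+x_a)$, and
$$T=\sum_a x_a,\qquad y=\sum_a y_a,\qquad N=n-y.$$
The mutual information is $\sum_au_a$. Its derivative in $\gamma$, at fixed $\zeta$, is $-N$. Changing variables gives
$$f=C\beta^K\int_{\mathcal L}e^{-\beta T}J\,du,\qquad \varphi=C\beta^K\int_{\mathcal L}e^{-\beta T}NJ\,du,\tag{2}$$
where $C$ depends only on $(r,t)$ and
$$\mathcal L=\Big\{u_1>\dots>u_n>0,\ \sum_a u_a=R\Big\},\qquad J=\Delta(e^u)^2\prod_a(e^{u_a}-1)^\nu e^{u_a}.$$
On the convex set $\mathcal L$, the function $J$ is log-concave, $N$ is concave and $T$ is convex.

For $j=0,1$, let $\mathbb E_j$ be expectation under the probability measure on $\mathcal L$ proportional to $N^je^{-\beta T}J$. Put $\lambda_j=K-\beta\mathbb E_jT$. By (2),
$$\lambda=\lambda_1,\qquad \kappa=\beta\mathbb E_1T-\operatorname{Var}_1(\beta T)\le K-\lambda.\tag{3}$$

**Lemma 5.** Put $\bar y=\mathbb E_1y$ and $Y=(\mathbb E_0y^2)^{1/2}$. For every $\gamma$,
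$$\kappa\ge\beta n\,\frac{n-\bar y}{\bar y},\qquad \kappa\ge n(\bar y+\nu)-\lambda_+-\tfrac12\sqrt K.\tag{4}$$
In particular, $\varphi$ is log-concave. If $K\ge128$ and $|\lambda|\le\delta$, then also
$$Y^2+\nu\,\mathbb E_0y\le\beta n+Y\sqrt{m/n}\,\big(1.41+2.18\,Y/n\big).\tag{5}$$

*Proof.* **A variance bound.** Both measures have potentials with Hessian at least $\beta\operatorname{diag}(e^{u_a})$ on the hyperplane $\sum v_a=0$. Moreover,
$$\sup_{\sum v_a=0}\ \sum_ae^{u_a}(2v_a-v_a^2)=\sum_ae^{u_a}-\frac{n^2}y=T-\frac{nN}y.$$
Brascamp–Lieb therefore gives
$$\operatorname{Var}_j(\beta T)\le\beta\,\mathbb E_j[T-nN/y]\le K-\lambda_j.\tag{6}$$
So $\kappa\ge\beta\mathbb E_1[nN/y]$. Jensen's inequality now gives the first bound in (4).

**Integration by parts.** Let $w=e^{-\beta T}\Delta(x)^2\prod_a x_a^\nu$, and put $b_j=N^{-1}\sum_a(1-y_a)y_a^j$ for $j=1,2$. Cauchy–Schwarz and $0<y_a\le1$ give
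$$b_1^2\le b_2\le b_1\le y/n.$$
Consider the vector field $V_a=1-y_a-b_1x_a$ on the positive orthant. It is tangent to the level sets of $\sum_a\log(1+x_a)$, and $V_a=0$ on the face $x_a=0$.

Apply the divergence theorem to $\chi wV$ multiplied by a test function of $\sum_a\log(1+x_a)$. For every smooth symmetric $\chi$ this yields
$$\mathbb E_0\big[w^{-1}\operatorname{div}(\chi wV)\big]=0.\tag{7}$$
Put $\Xi=y^2+\nu y-\beta N$. Using $(y_b-y_a)/(x_a-x_b)=y_ay_b$, direct differentiation gives
$$w^{-1}\operatorname{div}(wV)=\Xi-b_1(K-\beta T)-(2b_2-b_1-b_1^2),\qquad V\cdot\nabla N=N(b_2-b_1^2).$$

First take $\chi=N/y$. Then $V\cdot\nabla\log\chi\ge b_2-b_1^2$. Since $b_2\le b_1\le y/n$, equation (7) gives
$$n\,\mathbb E_1[\Xi/y]\le\mathbb E_1(K-\beta T)_+.$$
By (6), the right side is at most $\frac12\big(\lambda+\sqrt{\lambda^2+K-\lambda}\big)\le\lambda_++\frac12\sqrt K$. The left side equals $n(\bar y+\nu)-\beta\mathbb E_1[nN/y]$. This proves the second bound in (4).

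Next take $\chi=1$. Since $2b_2-b_1-b_1^2\le b_1$,
$$\mathbb E_0\Xi\le\mathbb E_0[b_1(K+1-\beta T)]\le\frac Yn\sqrt{(\lambda_0+1)^2+\sigma^2},\qquad \sigma^2=\operatorname{Var}_0(\beta T).\tag{8}$$

It remains to compare $\lambda_0$ with $\lambda$. We have $\lambda_0-\lambda=\operatorname{Cov}_0(N,\beta T)/\mathbb E_0N$. The tail $S(s)=\Pr_0\{N>s\}$ is log-concave, so $S(s+s')\le S(s)S(s')$. Integrating over $s,s'>0$ gives $\operatorname{Var}_0N\le(\mathbb E_0N)^2$. Also $\operatorname{Var}_0N\le Y^2$ and $\mathbb E_0N\ge n-Y$. Hence
$$|\lambda_0-\lambda|\le\sigma\min\{1,\,2Y/n\}.$$
If $|\lambda|\le\delta$, then (6) gives $\sigma^2\le K+\delta+\sigma$, so $\sigma\le\sqrt K+1$. For $K\ge128$, the square root in (8) is thus at most
$$\sqrt{(\delta+1)^2+\sigma^2}+2\sigma Y/n\le\sqrt K\,(1.41+2.18\,Y/n).$$
This proves (5). ∎

## 6. When random power hurts

From now on, $\beta_0=t/P$ and $z=\log\beta_0$, so that $F(z)=O(Q_0,R)$.

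Every admissible $Q\ne Q_0$ lies below a matrix of trace $P$ other than $Q_0$. By monotonicity and unitary invariance, we need only consider
$$Q=\beta_0^{-1}\operatorname{diag}(q),\qquad \sum_iq_i=t,\qquad q\text{ nonconstant}.$$
The corresponding variable $\xi=\sum_i q_id_i$ has mean 1 and has a density. Theorem 3 says that
$$1-O(Q,R)\le\mathbb E\,G(z-\log\xi).\tag{9}$$

Let $\psi_k(s)=\exp(k(1+s-e^s))$. This is proportional to the density of $\log(\Gamma_k/k)$, and
$$\psi_k(s)<e^{-ks^2/2}<\psi_k(-s)\qquad(s>0).\tag{10}$$

**Lemma 6.** Suppose $F(z)\le1/2$. Then $Q_0$ is the unique minimizer if any one of the following holds.

1. $\varphi(z)<G(z)$.
2. For some $0<k\le K$, the function $D(a)=\int_0^a[\varphi(z+s)-\varphi(z)\psi_k(s)]\,ds$ is nonnegative for all real $a$.
3. $\varphi(z)\ge\delta F(z)$.

*Proof.* **Condition 1.** The function $G$ is log-concave, so $G(z-\log\xi)\le G(z)\xi^h$ with $h=\varphi(z)/G(z)\in(0,1)$. Since $\mathbb E\xi^h<1$, the claim follows from (9).

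**Condition 2.** We have
$$G(z-\log\xi)-G(z)=\varphi(z)\int_{-\log\xi}^0\psi_k(s)\,ds-D(-\log\xi).$$
The first term on the right has nonpositive mean by Lemma 4. The function $D$ is analytic by (2). It is not identically zero, since otherwise (10) would give $F(z)>1/2$. Hence $\mathbb ED(-\log\xi)>0$.

**Condition 3.** By (2),
$$\varrho(s):=\frac{\varphi(z+s)}{\varphi(z)\psi_K(s)}=\mathbb E_1\exp\big((K-\beta_0T)(e^s-1)\big).$$
This is a convex function of $e^s$, and $\varrho(0)=1$. The hypothesis and (10) give
$$\int_{-\infty}^0\varrho\,\psi_K\le\frac1\delta\le\int_{-\infty}^0\psi_K.$$
So $\varrho'(0)\ge0$, and $\varrho\ge1$ on $s>0$.

On $s\le0$, the set $\{\varrho\le1\}$ is an interval ending at 0. Thus, as $a$ decreases from 0, the integral $\int_a^0(1-\varrho)\psi_K$ first rises and then falls, and its limit is nonnegative. Condition 2 follows with $k=K$. ∎

Suppose now that $F(z)\le\varepsilon<1/2$, and put $\eta=\varepsilon/(1-\varepsilon)$. Log-concavity gives $-\varphi/G\le\lambda\le\varphi/F$. So if condition 3 fails, then
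$$\varphi(z)<\eta\,\delta\,G(z),\qquad|\lambda(z)|\le\delta.\tag{11}$$

**Proposition 7.** Suppose $F(z)\le\varepsilon<1/2$ and $\eta^2+1.3/\sqrt K\le\theta<1$. If
$$\nu\ge\theta m\qquad\text{or}\qquad\beta_0n\,\frac{1-\theta}\theta\ge\eta^2K,$$
then $Q_0$ is the unique minimizer.

*Proof.* We may assume (11). Put $k=\eta^2K$. We first show that for all $\gamma$,
$$\kappa(\gamma)\ge\min\{k+\delta-\lambda_+(\gamma),\ ke^{\gamma-z}\}.\tag{12}$$
If $\bar y+\nu\ge\theta m$, this follows from the second bound in (4), because $\delta<0.8\sqrt K$. Otherwise $\nu<\theta m$ and $\bar y<\theta n$. Then the second hypothesis holds, and the first bound in (4) gives $\kappa\ge ke^{\gamma-z}$.

We now verify condition 2 of Lemma 6.

*The case $a>0$.* For $\gamma\ge z$ we have $\lambda_+\le\delta$, so $\kappa\ge k$. Hence $\varphi(z+s)e^{ks^2/2}$ is log-concave on $s\ge0$. It follows that
$$\int_0^a\big[\varphi(z+s)-\varphi(z)e^{-ks^2/2}\big]\,ds$$
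first rises and then falls as $a$ increases. Its limit is $G(z)-\varphi(z)/(\eta\delta)>0$, so it is always nonnegative. By (10), $D(a)\ge0$. Letting $a\downarrow0$ also shows that $\lambda(z)\ge0$.

*The case $a<0$.* For $s\ge0$ put $d(s)=\lambda(z-s)-k(1-e^{-s})$. Then $d(0)\ge0$. By (12), $d'(s)\ge0$ wherever $d(s)<0$. So $d\ge0$ everywhere. Integrating gives $\varphi(z-s)\le\varphi(z)\psi_k(-s)$, and hence $D(a)\ge0$. ∎

## 7. A criterion for high SNR

This section does not use Theorem 3. Evaluate all quantities at $\gamma=z$, and put
$$p=\frac{\varphi}{nf}=1-\frac{\mathbb E_0y}n,\qquad s=\frac fG,\qquad\alpha=sp=\frac{\varphi}{nG}.$$
Let $\Lambda(x)=-x^{-1}\log(1-x)$, which is increasing on $(0,1)$.

**Proposition 8.** If $n\ge2$, $\alpha<2-1/p$ and $\Lambda(p)\ge1+\Lambda(\alpha)$, then $Q_0$ is the unique minimizer.

*Proof.* Let $W$ be an $n\times n$ Wishart matrix, with log-concave density proportional to $(\det W)^\nu e^{-\operatorname{tr}W}$. By Prékopa's theorem,
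$$\Psi(B,a)=\Pr\{\log\det(B+W)\ge a\}$$
is jointly log-concave in $B\succ0$ and $a$. Unitary invariance then gives $\Psi(B,a)\le\Psi(bI,a)$, where $b=\operatorname{tr}B/n$.

At $b=\beta_0$ and $a=R+n\log\beta_0$ we have
$$\Psi(bI,a)=G,\qquad\partial_a\log\Psi=-s,\qquad b\,\partial_b\log\Psi=sn(1-p).$$
For $S\succ0$, apply the tangent-plane bound with $B=\beta_0S^{-1}$ and with $a$ lowered by $\log\det S$. This gives
$$\Pr\{\log\det(I+SW/\beta_0)\ge R\}\le G\exp\Big(s\operatorname{tr}\big[\log S+(1-p)(S^{-1}-I)\big]\Big).$$
The left side is increasing in $S$, so we may first raise all eigenvalues of $S$ to at least $1-p$. For every $S\succeq0$, the probability is therefore at most $G\exp(s\operatorname{tr}g(S))$, where
$$g(x)=\log\hat x+(1-p)(1/\hat x-1),\qquad\hat x=\max\{x,1-p\}.$$

We claim that
$$d(x):=s^{-1}\log\big(1+\alpha(x-1)\big)-g(x)\ge0\qquad(x\ge0).$$
Note that $\alpha<2-1/p\le p<1$. The function $d$ increases on $[0,1-p]$. For $x\ge1-p$, its derivative has the sign of
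$$(x-1)\big[\,2p-1-p\alpha+(p-\alpha)(x-1)\,\big].$$
So $d$ rises and then falls on $[0,1]$, and rises on $[1,\infty)$. Since $d(1)=0$ and $d(0)=p\,[\Lambda(p)-1-\Lambda(\alpha)]\ge0$, the claim follows.

By the polar decomposition of $H$, the variable $\log\det(I+HQH^*)$ has the law of $\log\det(I+SW/\beta_0)$ with $S=V^*\operatorname{diag}(q)V$. Here $V$ is a Haar $t\times n$ isometry independent of $W$. Put $c_i=1-\alpha+\alpha q_i$. By the claim and Cauchy–Binet,
$$1-O(Q,R)\le G\ \mathbb E\det\big(V^*\operatorname{diag}(c)V\big)=G\ e_n(c)\Big/\binom tn,$$
where $e_n$ is the elementary symmetric polynomial. The $c_i$ are positive, have mean 1 and are not all equal. Since $n\ge2$, Maclaurin's inequality makes the right side strictly smaller than $G$. ∎

## 8. Proof of Theorem 1

To show that $\varepsilon$ is safe, it suffices to prove unique optimality of $Q_0$ whenever $O(Q_0,R)\le\varepsilon$. Indeed, suppose $O(Q,R)\le\varepsilon<O(Q_0,R)$ for some admissible $Q$. Choose $R'<R$ with $O(Q_0,R')=\varepsilon$. Then $O(Q,R')\le\varepsilon$, which contradicts uniqueness at $R'$.

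So we assume $F(z)\le\varepsilon$. By Lemma 6 we may also assume (11).

### Part (b)

If $\eta^2\le\pi/(2K)$, then $\eta\delta\le1$, and condition 1 of Lemma 6 holds. If $\eta^2\le\nu/m-1.3/\sqrt K$, apply Proposition 7 with $\theta=\nu/m$.

### Part (a)

Here $\eta=1/9$. Part (b) covers $K\le127$. For $K\ge128$ we may take $\theta=0.13$ in Proposition 7, because $1/81+1.3/\sqrt{128}<0.128$. This covers $\nu\ge0.13m$.

In the remaining case $n>0.87m$, so
$$n\ge11,\qquad m\ge12,\qquad\sqrt{m/n}<1.073.$$
By (11), $\alpha<\delta/(9n)<0.1$.

If $p\ge0.82$, then $\Lambda(p)>2.09>1+\Lambda(0.1)$ and $2-1/p>0.78$. Proposition 8 applies.

If $p<0.82$, then $Y\ge\mathbb E_0y>0.18n$. Consequently
$$Y-\sqrt{m/n}\,(1.41+2.18\,Y/n)\ge Y(1-2.34/n)-1.513\ge0.18n-1.94>0.$$
Inequality (5) now gives
$$\beta_0n\ge0.18n\,(0.18n+\nu-1.94)\ge0.18n\,(0.18m-1.94)>0.003K.$$
Thus $\beta_0n(1-\theta)/\theta>0.02K>K/81$, and Proposition 7 applies.

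### Part (c): levels below 1/2

Fix $\varepsilon<1/2$, and suppose there is a sequence of counterexamples with $K\to\infty$. Pass to a subsequence along which
$$n/m\to c\in[0,1],\qquad\beta_0/m\to b\in[0,\infty].$$

If $c=0$ or $b=\infty$, Proposition 7 eventually applies, with any fixed $\theta\in(\eta^2,1)$.

If $(c,b)=(1,0)$, then (5) gives $Y/n\to0$, so $p\to1$. By (11), eventually $\alpha<0.8$. So Proposition 8 eventually applies.

It remains to treat $c>0$, $b<\infty$ and $(c,b)\ne(1,0)$. We show that the outage curve has a Gaussian limit near $z$.

*The outage probability stays away from zero.* For $\gamma\ge z$ we have $\lambda_+\le\delta$. So (4) gives
$$\kappa\ge n\nu-1.3\sqrt K,\qquad\kappa\ge\min\{K/2-1.3\sqrt K,\ \beta_0n\}.$$
Since $c<1$ or $b>0$, eventually $\kappa\ge c_1K$ on $[z,\infty)$ for a constant $c_1>0$. Hence
$$\frac{G(z)}{\varphi(z)}\le\int_0^\infty e^{\delta s-c_1Ks^2/2}\,ds\le\frac{C_1}{\sqrt K}$$
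for a constant $C_1$. Condition 3 of Lemma 6 fails, so $F(z)>\varphi(z)/\delta$. Thus $F(z)$ is bounded away from 0.

*The Gaussian limit.* We use the theorem of Bai and Silverstein [2, Theorem 1.1]. If $g$ is real analytic near $[(1-\sqrt c)^2,(1+\sqrt c)^2]$, then $\sum_ag(\zeta_a/m)$, minus a deterministic centering, converges in law to a Gaussian variable. The limiting variance is positive when $g$ is nonconstant.

Apply this to $g(x)=\log(b+x)$. Replacing $b$ by $\beta_0/m$ changes $g$ by a function whose Lipschitz constant tends to zero, on an interval that contains all $\zeta_a/m$ with probability tending to one. By the Gaussian Poincaré inequality, this does not affect the limit after recentering.

Moving $\gamma$ from $z$ to $z+u/\sqrt K$ changes the mutual information by $-uN/\sqrt K+o(1)$. By the Marchenko–Pastur law, $N/\sqrt K$ converges in probability to a positive constant. Along a further subsequence, therefore, $u\mapsto F(z+u/\sqrt K)$ converges to a Gaussian distribution function of some variance $v>0$.

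Weak convergence of log-concave densities to a Gaussian implies convergence in $L^1$ and locally uniform convergence. Concavity of the logarithms then gives locally uniform convergence of the derivatives. Thus
$$\frac{\varphi(z+u/\sqrt K)}{\varphi(z)}\longrightarrow e^{\lambda_\infty u-u^2/(2v)}\qquad\text{in }L^1(\mathbb R)\text{ and locally in }C^1.$$
Here $\lambda_\infty>0$, because $F(z)\le\varepsilon<1/2$. Also $v\ge1$, by (3).

*Conclusion.* Take $k=K/v\le K$. Then $\psi_k(u/\sqrt K)\to e^{-u^2/(2v)}$ in the same senses. The difference
$$\varphi(z+u/\sqrt K)/\varphi(z)-\psi_k(u/\sqrt K)$$
vanishes at 0, and eventually it is increasing on a fixed neighbourhood of 0. So its integral from 0 to $a$ is nonnegative for $a$ in that neighbourhood. For $a$ outside the neighbourhood, the integral converges uniformly to a function bounded below by a positive constant. Hence condition 2 of Lemma 6 eventually holds, which is a contradiction.

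### Part (c): the upper bound

Fix $x>K+1$, put $R=Px/t$, and let $P\to0$. Then
$$O(\beta_0^{-1}\operatorname{diag}(q),R)\to\Pr\{\xi\Gamma_K<x\}.$$
The second derivative of $w\mapsto\Pr\{w\Gamma_K<x\}$ at $w=1$ is
$$\frac{x^Ke^{-x}}{(K-1)!}\,(K+1-x)<0.$$
Take $q$ nonconstant and close to $(1,\dots,1)$. Jensen's inequality gives $\Pr\{\xi\Gamma_K<x\}<\Pr\{\Gamma_K<x\}$. So for small $P$, the matrix $Q_0$ is not a minimizer, although an outage probability below $\Pr\{\Gamma_K<x\}$ is attainable.

Letting $x\downarrow K+1$ proves the upper bound. It tends to $1/2$ by the central limit theorem. ∎
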